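\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem*{result}{Main Result}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bW}{\overline{W}}
\newcommand{\bD}{\overline{D}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\bideg}{bideg}
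\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}

\title{Mirror symmetry for nonabelian Landau--Ginzburg models via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clawson, Johnson, Morais, Priddis and White proved that the A-model state space of an invertible polynomial, with a group generated by diagonal symmetries and permutations, is isomorphic to the B-model state space of its mirror. They assume the Diagonal Scaling Condition and the Equivariant $\Phi$ condition. We give a short proof that compares traces instead of bases. A finite Fourier transform shows that the traces on the two sides always agree up to an explicit sign, and the Diagonal Scaling Condition makes both of them nonnegative. No equivariance hypothesis is needed. The same identity gives the isomorphism under the Parity Condition of Ebeling and Gusein-Zade, and so for every permutation group of odd order.
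\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mirror symmetry predicts that certain theories come in pairs, with the A-model of one equivalent to the B-model of the other. For a Landau--Ginzburg (LG) model, given by a polynomial $W$ and a finite group $G$ of its symmetries, the first test of this prediction concerns bigraded vector spaces called \emph{state spaces}. The A-model state space $\cA_{W,G}$ should be isomorphic to the B-model state space of a mirror pair.

When $W$ is invertible and the group $H$ is diagonal, the mirror pair $(W^T,H^T)$ is due to Berglund--H\"ubsch \cite{BH}, Berglund--Henningson \cite{BHe} and Krawitz \cite{Kra}, and Krawitz proved the isomorphism. This is called BHK mirror symmetry. For a group $G=S\ltimes H$, where $S$ permutes the variables, the proposed mirror is $(W^T,G^\vee)$ with $G^\vee=S\ltimes H^T$. This rule was suggested by Takahashi (see \cite{EG1}) and by Priddis, Ward and Williams \cite{PWW}.

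The rule does not always give isomorphic state spaces. Ebeling and Gusein-Zade \cite{EG1} introduced a \emph{Parity Condition} (PC) on $S$ under which they expect mirror symmetry to hold. Assuming PC, they compared orbifold Euler characteristics for loops \cite{EG2} and for cyclic $S$ \cite{EG3}, and they obtained partial results on the bigradings in \cite{EG4}. Mirror maps for certain Fermat and loop polynomials were given in \cite{PWW}, by Basalaev and Ionov \cite{BI}, and by Mukai \cite{M}.

For a general invertible polynomial, the main theorem of Clawson, Johnson, Morais, Priddis and White \cite[Section 5.10]{CJMPW} states that the isomorphism exists under their \emph{Equivariant $\Phi$ condition}. That condition has two parts. The first is the \emph{Diagonal Scaling Condition} (DSC), which we recall in Section~\ref{sec:DSC}. The second asks that a certain bijection $\Phi$ between orbits of basis elements can be chosen $S$-equivariant. The purpose of this article is to give a simpler proof of their theorem. It uses only the first part.

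\begin{result}
Let $W$ be an invertible polynomial and let $G=S\ltimes H$. There is a bidegree-preserving isomorphism $\cA_{W,G}\cong\cB_{W^T,G^\vee}$ in each of the following cases:
\begin{enumerate}
\item $(W,G)$ satisfies the DSC, as it does whenever it satisfies the Equivariant $\Phi$ condition.
\item $S$ satisfies PC.
\end{enumerate}
\end{result}

The second case has the following consequence, which is proved in \cite[Section 6]{CJMPW} when $|S|$ is an odd prime.

\begin{corollary*}
If $S$ has odd order, then there is a bidegree-preserving isomorphism $\cA_{W,G}\cong\cB_{W^T,G^\vee}$.
\end{corollary*}

The proof in \cite{CJMPW} chooses coordinates on every fixed locus, computes the action of $G$ in those coordinates, sorts the basis elements into fibers, and counts the orbits that survive in each fiber. We replace these steps with one identity. The graded dimension of the state space is a sum of traces indexed by commuting pairs $\sigma,\tau\in S$, and Corollary~\ref{cor:sign} says that each trace equals its mirror up to an explicit sign. The DSC makes both traces nonnegative, and PC makes the sign $+1$. Like \cite{CJMPW}, we take the diagonal case as known, and we use no other result on mirror symmetry. We obtain the isomorphism by comparing dimensions in each bidegree, so we do not single out a preferred map.

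Several of the ideas are borrowed. Berglund and Henningson \cite{BHe} described diagonal mirror symmetry as a Fourier transform. Ebeling and Gusein-Zade \cite{EG2,EG3} split orbifold Euler characteristics according to commuting pairs in $S$, and counted commuting lifts by means of dual subgroups. The substitution \eqref{eq:r} is the passage to a covering torus familiar from permutation orbifolds \cite{DMVV,Ban}. The polynomial $\bW$ of Section~\ref{sec:Wbar} extends the polynomial $W^\sigma$ of \cite{CJMPW} to two permutations. To our knowledge, the Fourier identity for an arbitrary commuting pair (Proposition~\ref{prop:fourier}) and the use of the DSC as a positivity condition are new.

Sections~\ref{sec:poly} and~\ref{sec:state} give the definitions and restate the problem in terms of traces. Section~\ref{sec:diag} recalls the diagonal case. In Section~\ref{sec:nondiag} we prove the trace identity and part (1) of the Main Result. Part (2) is in Section~\ref{sec:parity}, and Section~\ref{sec:examples} contains two examples.

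\section{Polynomials, Symmetries and their Duals}\label{sec:poly}

\subsection{The Polynomials \texorpdfstring{$W$ and $W^T$}{W and its transpose}}

By the classification of Kreuzer and Skarke \cite{KS}, an \emph{invertible} polynomial $W(x_1,\dots,x_N)$ is a sum of \emph{atoms} in disjoint sets of variables. Each atom is a chain or a loop:
\[
x_1^{a_1}x_2+\dots+x_{\ell-1}^{a_{\ell-1}}x_\ell+x_\ell^{a_\ell}
\qquad\text{or}\qquad
x_1^{a_1}x_2+\dots+x_{\ell-1}^{a_{\ell-1}}x_\ell+x_\ell^{a_\ell}x_1 .
\]
For $\ell=1$ both are Fermat monomials. As in \cite{Kra,CJMPW}, all $a_i\ge2$. The only critical point of $W$ is the origin.

The \emph{exponent matrix} $A$ has as its $i$-th row the exponents of the monomial $x_i^{a_i}x_j$ or $x_i^{a_i}$. The weights of the variables are the entries $q_i\in(0,1)$ of $A^{-1}\mathbf 1$. The polynomial $W^T$ has exponent matrix $A^T$, and it is again invertible. The sum $\sum q_i=\mathbf 1^TA^{-1}\mathbf 1$ is the same for $W$ and $W^T$.

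\subsection{The Groups \texorpdfstring{$G$ and $G^\vee$}{G and its dual}}

Put $e(\theta)=e^{2\pi i\theta}$. For a vector $\lambda$, let $e(\lambda)$ be the diagonal matrix with entries $e(\lambda_i)$. Written additively, the groups of diagonal symmetries of $W$ and $W^T$ are
\[
D=A^{-1}\ZZ^N/\ZZ^N,\qquad D'=(A^T)^{-1}\ZZ^N/\ZZ^N .
\]
The pairing $\langle\lambda,\lambda'\rangle=(\lambda')^TA\lambda\in\QQ/\ZZ$ between $D$ and $D'$ is perfect. The \emph{dual group} $H^T\subseteq D'$ of a subgroup $H\subseteq D$ is its annihilator, so $|H|\,|H^T|=|D|$.

A permutation $\sigma$ of the variables preserves $W$ exactly when its matrix commutes with $A$. In that case it also preserves $W^T$ and the weights, it acts on $D$ and $D'$, and
\begin{equation}\label{eq:adjoint}
\sigma e(\lambda)\sigma^{-1}=e(\sigma\lambda),\qquad
\langle\sigma\lambda,\lambda'\rangle=\langle\lambda,\sigma^{-1}\lambda'\rangle .
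\end{equation}
Let $S$ be a group of such permutations and let $H\subseteq D$ be an $S$-stable subgroup. Then $H^T$ is also $S$-stable, and we set
\[
G=\{e(\lambda)\sigma:\lambda\in H,\ \sigma\in S\},\qquad
G^\vee=\{e(\lambda')\sigma:\lambda'\in H^T,\ \sigma\in S\}.
\]

We write $N_g=\dim\Fix(g)$ and $W_g=W|_{\Fix(g)}$. If $g$ has eigenvalues $e(\theta_i)$ with $0\le\theta_i<1$, then $\age g=\sum\theta_i$. In such notation we abbreviate $e(\lambda)$ to $\lambda$. For permutations $\sigma$ and $\tau$, let $N_{\sigma,\tau}$ be the number of orbits of $\langle\sigma,\tau\rangle$ on the variables. In particular, $N_\sigma=N_{\sigma,1}$.

\section{State Spaces and Traces}\label{sec:state}

\subsection{The A-model and the B-model}

Let $\cQ_{W_g}$ be the Milnor ring of $W_g$, that is, the ring of polynomials on $\Fix(g)$ modulo the partial derivatives of $W_g$. Let $\omega_g$ be a constant volume form on $\Fix(g)$. We call $\cQ_{W_g}\cdot\omega_g$ the \emph{sector} of $g$. If $N_g=0$, the sector is $\CC$ and is called \emph{narrow}. Pullback by $h$ maps the sector of $g$ to the sector of $h^{-1}gh$. The \emph{unprojected state space} and the \emph{state space} are
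\[
\HH^{un}_{W,G}=\bigoplus_{g\in G}\cQ_{W_g}\cdot\omega_g,\qquad \HH_{W,G}=(\HH^{un}_{W,G})^G .
\]
Let $p$ be a homogeneous element of the sector of $g$, and let $\deg p$ be its weighted degree, including that of $\omega_g$. The spaces $\cA_{W,G}$ and $\cB_{W,G}$ are $\HH_{W,G}$ with the respective bidegrees
\begin{align*}
\bideg_A p&=\bigl(\deg p+\age g-\textstyle\sum q_i,\ \ N_g-\deg p+\age g-\sum q_i\bigr),\\
\bideg_B p&=\bigl(\deg p+\age g-\textstyle\sum q_i,\ \ \deg p+\age g^{-1}-\sum q_i\bigr).
\end{align*}

It is convenient to center the age and the degree. Put
\[
\age_0g=\age g-\frac{N-N_g}{2}=\sum_{\theta_i\ne0}\Bigl(\theta_i-\frac12\Bigr),\qquad
\deg_0p=\deg p-\frac{N_g}{2}.
\]
Write $(a,d)=(\age_0g,\deg_0p)$ and $c=N/2-\sum q_i$. Since $\age g+\age g^{-1}=N-N_g$, we have
\begin{equation}\label{eq:bideg}
\bideg_Ap=(c+a+d,\ c+a-d),\qquad \bideg_Bp=(c+d+a,\ c+d-a).
\end{equation}

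\subsection{Graded traces}

Our generating functions are finite sums of terms $s^at^d$ with rational exponents.

\begin{definition}
Let $\sigma$ and $\tau$ be commuting permutations preserving $W$. For $u=(\lambda,\mu)\in D^2$, put $g=e(\lambda)\sigma$ and $h=e(\mu)\tau$. If $gh=hg$, define
\[
F^{\sigma,\tau}_W(u;s,t)=s^{\age_0g}\sum_d t^d\,\tr\bigl(h^*\mid(\cQ_{W_g}\cdot\omega_g)_{\deg_0=d}\bigr).
\]
Otherwise set $F^{\sigma,\tau}_W(u;s,t)=0$. We omit the superscript when $\sigma=\tau=1$. For $\sigma,\tau\in S$, define
\[
Z^{\sigma,\tau}_{W,H}(s,t)=\frac1{|H|}\sum_{u\in H^2}F^{\sigma,\tau}_W(u;s,t).
\]
\end{definition}

\begin{lemma}\label{lem:average}
There is a bidegree-preserving isomorphism $\cA_{W,G}\cong\cB_{W^T,G^\vee}$ if and only if
\[
\sum Z^{\sigma,\tau}_{W,H}(s,t)=\sum Z^{\sigma,\tau}_{W^T,H^T}(t,s),
\]
where both sums run over the commuting pairs $(\sigma,\tau)\in S^2$.
\end{lemma}

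\begin{proof}
The operator $\frac1{|G|}\sum_{h\in G}h^*$ projects $\HH^{un}_{W,G}$ onto $\HH_{W,G}$. The sector of $g$ contributes to the trace of $h^*$ only if $gh=hg$. Hence the coefficient of $s^at^d$ in $\frac1{|S|}\sum Z^{\sigma,\tau}_{W,H}(s,t)$ is the dimension of the part of $\HH_{W,G}$ with $(\age_0,\deg_0)=(a,d)$. The same holds for the mirror pair, which has the same constant $c$. By \eqref{eq:bideg}, the two bidegrees differ by exchanging $a$ and $d$.
\end{proof}

The next formula is standard (compare \cite[Section 2]{EGT}).

\begin{lemma}\label{lem:koszul}
Suppose $gh=hg$. Choose a basis of $\Fix(g)$ consisting of homogeneous eigenvectors of $h$, with weights $w_j$ and eigenvalues $\eta_j$. Then
\[
F^{\sigma,\tau}_W(u;s,t)=s^{\age_0g}\prod_{j=1}^{N_g}t^{-1/2}\,\frac{\eta_jt^{w_j}-t}{1-\eta_jt^{w_j}} .
\]
\end{lemma}

\begin{proof}
At a point of $\Fix(g)$ the covector $dW$ is $g$-invariant, so it vanishes on the other eigenspaces of $g$. Thus the origin is the only critical point of $W_g$. In the coordinates $z_j$ dual to our basis, the derivatives $\partial W_g/\partial z_j$ therefore form a regular sequence. They have weights $1-w_j$ and $h^*$-eigenvalues $\eta_j^{-1}$. By the Koszul resolution, the graded trace of $h^*$ on $\cQ_{W_g}$ is $\prod_j(1-\eta_j^{-1}t^{1-w_j})/(1-\eta_jt^{w_j})$. The volume form and the centering contribute $\prod_j\eta_jt^{w_j-1/2}$.
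\end{proof}

\section{BHK Mirror Symmetry as a Fourier Transform}\label{sec:diag}

Krawitz's mirror map exchanges the sector of an element with the character by which the diagonal symmetries act on it. For $\lambda\in D$ and $\lambda'\in D'$, let $U_W(\lambda,\lambda')$ be the subspace of the sector of $e(\lambda)$ on which every $\mu\in D$ acts by $e(\langle\mu,\lambda'\rangle)$. We quote the diagonal theorem in the form given by Ebeling, Gusein-Zade and Takahashi, whose $\widehat m_{\lambda,\lambda'}$ is $\dim U_W(\lambda,\lambda')$.

\begin{theorem}[Krawitz \cite{Kra}; see {\cite[Section 4]{EGT}}]\label{thm:BHK}
We have $\dim U_W(\lambda,\lambda')=\dim U_{W^T}(\lambda',\lambda)$. If $U_W(\lambda,\lambda')\neq0$, then it is homogeneous with $\deg_0=\age_0\lambda'$, and $N_\lambda+N_{\lambda'}\equiv N\pmod 2$.
\end{theorem}

\begin{corollary}\label{cor:BHK}
For $\epsilon=\pm1$ and $\lambda',\mu'\in D'$, we have
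\[
\frac1{|D|}\sum_{\lambda,\mu\in D}\epsilon^{N_\lambda}F_W(\lambda,\mu;s,t)\,e\bigl(\langle\lambda,\mu'\rangle-\langle\mu,\lambda'\rangle\bigr)
=\epsilon^{N}\epsilon^{N_{\lambda'}}F_{W^T}(\lambda',\mu';t,s).
\]
\end{corollary}

\begin{proof}
Put $M(\lambda,\lambda')=\dim U_W(\lambda,\lambda')\,s^{\age_0\lambda}t^{\age_0\lambda'}$. The theorem, applied to $W$ and to $W^T$, gives
\[
F_W(\lambda,\mu;s,t)=\sum_{\kappa\in D'}M(\lambda,\kappa)\,e(\langle\mu,\kappa\rangle),\qquad
F_{W^T}(\lambda',\mu';t,s)=\sum_{\lambda\in D}M(\lambda,\lambda')\,e(\langle\lambda,\mu'\rangle).
\]
Substitute the first formula into the left-hand side. The average over $\mu$ picks out $\kappa=\lambda'$, and $\epsilon^{N_\lambda}=\epsilon^N\epsilon^{N_{\lambda'}}$ whenever $M(\lambda,\lambda')\ne0$.
\end{proof}

\section{Mirror Symmetry with Permutations}\label{sec:nondiag}

Fix commuting permutations $\sigma$ and $\tau$ preserving $W$, and let $\Gamma=\langle\sigma,\tau\rangle$. Define a perfect pairing between $u=(\lambda,\mu)\in D^2$ and $v=(\lambda',\mu')\in(D')^2$ by
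\[
\{u,v\}=\langle\lambda,\sigma\mu'\rangle-\langle\mu,\tau\lambda'\rangle .
\]
We will compute the Fourier transform of $F^{\sigma,\tau}_W$ for this pairing by applying Corollary~\ref{cor:BHK} to a polynomial in fewer variables. The problem splits over the $\Gamma$-orbits of atoms. So \emph{in Sections~\ref{sec:Wbar} and~\ref{sec:pairs} we assume that $\Gamma$ permutes the atoms transitively.}

\subsection{The polynomial \texorpdfstring{$\bW$}{W bar}}\label{sec:Wbar}

A chain has no nontrivial permutation symmetries, and those of a loop are rotations. So an element of $\Gamma$ that fixes a variable fixes every variable of its atom. Since $\Gamma$ is abelian and transitive on the atoms, that element is trivial. Thus $\Gamma$ acts freely on the variables.

Let $\bW$ be obtained from $W$ by identifying the variables in each orbit and dividing by $|\Gamma|$. It is a single chain or loop in $N_{\sigma,\tau}$ variables, and each variable keeps its weight. Its exponent matrix has entries $\frac1{|\Gamma|}\sum_{i\in o,\,j\in o'}A_{ij}$, where $o$ and $o'$ are orbits. Hence the same construction applied to $W^T$ gives $\bW^T$. The groups $\bD$ and $\bD'$ of diagonal symmetries of $\bW$ and $\bW^T$ consist of the $\Gamma$-invariant elements of $D$ and $D'$. On $\Gamma$-invariant representatives in $\QQ^N$, their pairing is $\langle\lambda,\lambda'\rangle_{\bW}=\frac1{|\Gamma|}(\lambda')^TA\lambda$. Therefore the map $\Nm=\sum_{\pi\in\Gamma}\pi$ satisfies
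\begin{equation}\label{eq:norm}
\langle\Nm\alpha,\kappa\rangle_{\bW}=\langle\alpha,\kappa\rangle\qquad(\alpha\in D,\ \kappa\in\bD').
\end{equation}
By \eqref{eq:norm}, no nonzero $\kappa$ annihilates the image of $\Nm$. So $\Nm:D\to\bD$ is surjective.

\subsection{Commuting pairs}\label{sec:pairs}

By \eqref{eq:adjoint}, the elements $g=e(\lambda)\sigma$ and $h=e(\mu)\tau$ commute exactly when $u=(\lambda,\mu)$ lies in the group
\[
C=\{(\lambda,\mu)\in D^2:(1-\tau)\lambda=(1-\sigma)\mu\}.
\]
Conjugating both elements by $e(\nu)$, with $\nu\in D$, adds $\delta\nu:=((1-\sigma)\nu,(1-\tau)\nu)\in C$ to $u$.

Let $m$ be the order of $\sigma$, let $n=|\Gamma|/m$, and write $\tau^n=\sigma^k$ with $0\le k<m$. Set
\[
P=\sum_{0\le i<m}\sigma^i,\qquad Q=\sum_{0\le j<n}\tau^j,\qquad K=\sum_{0\le i<k}\sigma^i .
\]
These operators satisfy
\begin{equation}\label{eq:PQK}
PQ=\Nm,\qquad (1-\sigma)P=0,\qquad (1-\tau)Q=(1-\sigma)K .
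\end{equation}
For $u\in C$, define $r(u)=(\bar\lambda,\bar\mu)=(P\lambda,\ Q\mu-K\lambda)$. Equivalently,
\begin{equation}\label{eq:r}
g^m=e(\bar\lambda),\qquad h^ng^{-k}=e(\bar\mu).
\end{equation}
These two diagonal matrices commute with $g$ and $h$, and hence with $\sigma$ and $\tau$. So $r$ is a homomorphism $C\to\bD^2$. We define $C'\subseteq(D')^2$ and $r:C'\to(\bD')^2$ by the same formulas.

\begin{example}
Let $W=x_1^4+x_2^4+x_3^4$, $\sigma=(123)$ and $\tau=1$. Then $\bW=z^4$, the group $C$ is defined by $\mu_1=\mu_2=\mu_3$, and $r(\lambda,\mu)=(\lambda_1+\lambda_2+\lambda_3,\ \mu_1)$. The two components are the maps $\beta_\sigma$ and $\gamma_\sigma$ of \cite{CJMPW}.
\end{example}

The next two lemmas show that $r$ respects the pairings and the traces.

\begin{lemma}\label{lem:pairs}
\mbox{}
\begin{enumerate}
\item The group $\delta D$ has order $|D|/|\bD|$, and its annihilator for $\{\,,\}$ is $C'$.
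\item The map $r$ induces an isomorphism $C/\delta D\cong\bD^2$.
\item For $u\in C$ and $v\in C'$, we have $\{u,v\}=\langle\bar\lambda,\bar\mu'\rangle_{\bW}-\langle\bar\mu,\bar\lambda'\rangle_{\bW}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel of $\delta$ is $\bD$, and \eqref{eq:adjoint} gives $\{\delta\nu,v\}=\langle\nu,(1-\tau)\lambda'-(1-\sigma)\mu'\rangle$.

(2) By (1), we have $|C'|=|D|\,|\bD|$. Exchanging $W$ and $W^T$ gives $|C|=|D|\,|\bD|$, so $|C/\delta D|=|\bD|^2$. By \eqref{eq:PQK}, the map $r$ vanishes on $\delta D$, and for $\alpha,\beta\in D$ we have
\[
u_{\alpha,\beta}:=(Q\alpha,\ K\alpha+P\beta)\in C,\qquad r(u_{\alpha,\beta})=(\Nm\alpha,\Nm\beta).
\]
Since $\Nm$ is surjective, $r$ induces a surjection $C/\delta D\to\bD^2$ between groups of the same order.

(3) Both sides depend only on $u$ modulo $\delta D$, so by (2) we may take $u=u_{\alpha,\beta}$. The adjoints of $P$, $Q$ and $K$ are $P$, $\tau^{1-n}Q$ and $\sigma^{1-k}K$. Using $\tau^n=\sigma^k$, and then the $\Gamma$-invariance of $\bar\lambda'$ and $\bar\mu'$, we find
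\[
\{u_{\alpha,\beta},v\}
=\langle\alpha,\sigma\tau^{1-n}(Q\mu'-K\lambda')\rangle-\langle\beta,\tau P\lambda'\rangle
=\langle\alpha,\bar\mu'\rangle-\langle\beta,\bar\lambda'\rangle .
\]
Now apply \eqref{eq:norm}.
\end{proof}

\begin{lemma}\label{lem:descend}
Let $\epsilon=(-1)^{n-1}$. For $u\in C$, we have
\[
F^{\sigma,\tau}_W(u;s,t)=\epsilon^{N_{\bar\lambda}}F_{\bW}(\bar\lambda,\bar\mu;s^n,t^n),
\]
where $N_{\bar\lambda}$ is the number of variables of $\bW$ fixed by $\bar\lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:koszul}, both sides are products over the $\Gamma$-orbits of variables. Fix an orbit $o$, of weight $q$, and let $V\subseteq\CC^N$ be its coordinate subspace. The operators $g$ and $h$ are simultaneously diagonalizable, and a single coordinate vector generates $V$ under them. So they have $\dim V=mn$ distinct joint eigenvalues $(\xi,\eta)$ on $V$. By \eqref{eq:r}, these satisfy
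\[
\xi^m=e(\bar\lambda_o),\qquad \eta^n=\xi^k\,e(\bar\mu_o).
\]
This system has exactly $mn$ solutions, so each solution occurs once.

Suppose first that $0<\bar\lambda_o<1$. Then $V\cap\Fix(g)=0$, and the contribution of $V$ to $\age_0g$ is
\[
n\sum_{i=0}^{m-1}\Bigl(\frac{\bar\lambda_o+i}{m}-\frac12\Bigr)=n\Bigl(\bar\lambda_o-\frac12\Bigr).
\]
Suppose next that $\bar\lambda_o=0$. Then the contribution to $\age_0g$ is $n\sum_{i=1}^{m-1}(\frac im-\frac12)=0$. The eigenvalues of $h$ on $V\cap\Fix(g)$ are the $n$-th roots of $e(\bar\mu_o)$, and they contribute
\[
\prod_{\eta^n=e(\bar\mu_o)}t^{-1/2}\,\frac{\eta t^q-t}{1-\eta t^q}
=\epsilon\,t^{-n/2}\,\frac{e(\bar\mu_o)t^{nq}-t^n}{1-e(\bar\mu_o)t^{nq}} .
\]
In each case we obtain the factor of the right-hand side indexed by $o$.
\end{proof}

\subsection{The trace identity}

We now drop the transitivity assumption.

\begin{proposition}\label{prop:fourier}
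For all commuting permutations $\sigma,\tau$ preserving $W$ and all $v\in(D')^2$,
\[
\frac1{|D|}\sum_{u\in D^2}F^{\sigma,\tau}_W(u;s,t)\,e(\{u,v\})
=(-1)^{N_\sigma-N_{\sigma,\tau}}F^{\sigma,\tau}_{W^T}(v;t,s).
\]
\end{proposition}

\begin{proof}
Group the atoms of $W$ into $\Gamma$-orbits. Then $D$ and $D'$ split as direct products, the pairing and $N_\sigma-N_{\sigma,\tau}$ split as sums, and the functions $F$ split as products by Lemma~\ref{lem:koszul}. So we may assume that $\Gamma$ is transitive on the atoms.

Conjugation does not change traces, so $F^{\sigma,\tau}_W$ is constant on the cosets of $\delta D$. If $v\notin C'$, then $e(\{\,\cdot\,,v\})$ is a nontrivial character of $\delta D$ by Lemma~\ref{lem:pairs}(1). Hence the left-hand side vanishes, and the right-hand side vanishes by definition.

Now let $v\in C'$. Only $u\in C$ contribute, so by Lemmas~\ref{lem:pairs} and~\ref{lem:descend} the left-hand side is
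\[
\frac1{|\bD|}\sum_{\bar\lambda,\bar\mu\in\bD}\epsilon^{N_{\bar\lambda}}F_{\bW}(\bar\lambda,\bar\mu;s^n,t^n)\,
e\bigl(\langle\bar\lambda,\bar\mu'\rangle_{\bW}-\langle\bar\mu,\bar\lambda'\rangle_{\bW}\bigr).
\]
By Corollary~\ref{cor:BHK} for $\bW$, and then Lemma~\ref{lem:descend} for $W^T$, this equals
\[
\epsilon^{N_{\sigma,\tau}}\epsilon^{N_{\bar\lambda'}}F_{\bW^T}(\bar\lambda',\bar\mu';t^n,s^n)
=\epsilon^{N_{\sigma,\tau}}F^{\sigma,\tau}_{W^T}(v;t,s).
\]
Each $\Gamma$-orbit consists of $n$ cycles of $\sigma$, so $(n-1)N_{\sigma,\tau}=N_\sigma-N_{\sigma,\tau}$.
\end{proof}

\begin{corollary}\label{cor:sign}
For every $G=S\ltimes H$ and all commuting $\sigma,\tau\in S$,
\[
Z^{\sigma,\tau}_{W,H}(s,t)=(-1)^{N_\sigma-N_{\sigma,\tau}}\,Z^{\sigma,\tau}_{W^T,H^T}(t,s).
\]
\end{corollary}

\begin{proof}
Sum the proposition over $v\in(H^T)^2$ and divide by $|H^T|$. Since $H^T$ is $S$-stable, the sum $\sum_ve(\{u,v\})$ equals $|H^T|^2$ if $u\in H^2$ and $0$ otherwise. Finally, $|H^T|/|D|=1/|H|$.
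\end{proof}

\subsection{Diagonal scaling and positivity}\label{sec:DSC}

Call a basis of $\HH^{un}_{W,G}$ \emph{monomial} if its elements are homogeneous, each lies in a single sector, and $G$ permutes them up to scalars. We say that $h$ \emph{rescales} a basis element $b$ if $h^*b=\chi b$ for a scalar $\chi\neq1$.

\begin{condition}[DSC]\label{DSC}
The space $\HH^{un}_{W,G}$ has a monomial basis in which every element rescaled by some $h\in G$ is also rescaled by $e(\mu)$ for some $\mu\in H$. The same holds for $\HH^{un}_{W^T,G^\vee}$, with $G^\vee$ and $H^T$ in place of $G$ and $H$.
\end{condition}

In \cite[Section 5.9]{CJMPW} this requirement is imposed, on both sides, on one particular basis. For $g=e(\lambda)\sigma$, the space $\Fix(g)$ is a direct sum of lines, at most one supported on each cycle of $\sigma$. Their basis consists of Kreuzer's standard monomials \cite{Kre} for $W_g$, in coordinates along these lines, multiplied by $\omega_g$. An element $h\in G$ carries the lines of $h^{-1}gh$ to those of $g$, and the standard monomials depend only on the exponents of the polynomial. So this basis is monomial in our sense; the resulting permutation action is their $\star$ action. Thus their DSC, which is part (1) of their Equivariant $\Phi$ condition, implies Condition~\ref{DSC}.

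\begin{lemma}\label{lem:positive}
Under Condition~\ref{DSC}, all coefficients of $Z^{\sigma,\tau}_{W,H}$ and $Z^{\sigma,\tau}_{W^T,H^T}$ are nonnegative real numbers.
\end{lemma}

\begin{proof}
For a basis element $b$, let $G_b\subseteq G$ be the stabilizer of the line $\CC b$. It acts on that line by a character $\chi_b$. Compute the traces in this basis. An element $b$ in the sector of some $g\in e(H)\sigma$ contributes
\[
\frac{s^{\age_0g}\,t^{\deg_0b}}{|H|}\sum_{h\in G_b\cap e(H)\tau}\chi_b(h)
\]
to $Z^{\sigma,\tau}_{W,H}$. The range of summation is empty or a coset of $G_b\cap e(H)$. If $\chi_b$ is trivial, the sum is nonnegative. Otherwise the DSC says that $\chi_b$ is nontrivial on $G_b\cap e(H)$, so the sum is zero. The mirror side is the same.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose $(W,G)$ satisfies Condition~\ref{DSC}. Then there is a bidegree-preserving isomorphism $\cA_{W,G}\cong\cB_{W^T,G^\vee}$. In particular, there is one under the Equivariant $\Phi$ condition.
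\end{theorem}

\begin{proof}
By Corollary~\ref{cor:sign}, $Z^{\sigma,\tau}_{W,H}(s,t)$ and $Z^{\sigma,\tau}_{W^T,H^T}(t,s)$ agree up to sign. By Lemma~\ref{lem:positive} both have nonnegative coefficients, so they are equal. Now apply Lemma~\ref{lem:average}.
\end{proof}

\section{The Parity Condition and groups of odd order}\label{sec:parity}

The group $S$ satisfies the \emph{Parity Condition} of \cite{EG1} if $\dim(\CC^N)^\Gamma\equiv N\pmod2$ for every subgroup $\Gamma\subseteq S$. We need this only for subgroups generated by two commuting elements.

\begin{theorem}\label{thm:parity}
Suppose $N_{\sigma,\tau}\equiv N\pmod2$ for all commuting $\sigma,\tau\in S$. This holds if $S$ satisfies PC, and in particular if $|S|$ is odd. Then there is a bidegree-preserving isomorphism $\cA_{W,G}\cong\cB_{W^T,G^\vee}$.
\end{theorem}

\begin{proof}
Since $N_\sigma=N_{\sigma,1}$, every sign in Corollary~\ref{cor:sign} is $+1$, and Lemma~\ref{lem:average} applies. If $|S|$ is odd, then all orbits of any subgroup have odd size, so their number is congruent to $N$ modulo $2$.
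\end{proof}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:parity} are proved one pair $(\sigma,\tau)$ at a time. They therefore hold separately for the sectors lying over each conjugacy class of $S$, called a \emph{level} in \cite{EG4}.

The E-function of \cite{EG4} counts the sector of $g$ with the sign $(-1)^{N_g}$. Suppose we insert this sign into $F^{\sigma,\tau}_W$ and $F^{\sigma,\tau}_{W^T}$. Since $N_g=nN_{\bar\lambda}$, the formula of Lemma~\ref{lem:descend} then holds with $\epsilon=-1$ for every $n$, with $F_{\bW}$ unchanged. The same proof gives Corollary~\ref{cor:sign} with the sign $(-1)^{N_{\sigma,\tau}}$, which is $(-1)^N$ under PC. This is the symmetry of \cite[Conjecture 3]{EG4}, written in terms of Milnor rings and under our convention $a_i\ge2$.
\end{remark}

\section{Examples}\label{sec:examples}

Both models below are taken from \cite[Section 7]{CJMPW}.

\subsection{The sign obstructs the isomorphism}

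Let $W=x_1^3+x_2^3$, $\tau=(12)$, $S=\langle\tau\rangle$ and $H=D$, so that $H^T=0$. The $H$-invariants over $\sigma=1$ are spanned by four narrow sectors, of which $\tau$ fixes those of $(\frac13,\frac13)$ and $(\frac23,\frac23)$. On the mirror side, $\tau$ negates $dx_1\wedge dx_2$ and $x_1x_2\,dx_1\wedge dx_2$, and it exchanges the lines spanned by the other two monomials. So
\[
Z^{1,\tau}_{W,H}(s,t)=s^{-1/3}+s^{1/3}=-Z^{1,\tau}_{W^T,H^T}(t,s).
\]
The other three commuting pairs have sign $+1$. By Lemma~\ref{lem:average}, there is no mirror isomorphism.

\subsection{The DSC fails, but the isomorphism exists}

Let $W=\sum_{i=1}^6x_i^3$, $S=\langle(123),(456)\rangle$ and $H=\langle(\frac13,\dots,\frac13)\rangle$. Then $H^T=\{\lambda':\sum\lambda'_i=0\}$. Since $|S|=9$, Theorem~\ref{thm:parity} gives a mirror isomorphism.

Put $\sigma=(123)(456)$, $\tau=(123)$ and $\zeta=e(\frac13)$. For $i=0,1,2$, the fixed locus of $\zeta^i\sigma$ has coordinates $z_1,z_2$, one for each cycle. The element $b_i=z_2\,dz_1\wedge dz_2$ of this sector is $H$-invariant, while $\tau^*b_i=\zeta^{-i}b_i$. So the DSC of \cite{CJMPW} fails. The conditions of that paper are therefore not necessary, contrary to the conjecture in its introduction.

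This example also shows why traces are easier to compare than bases. On the mirror side, consider the narrow sectors of $e(\lambda')\sigma$, where the entries of $\lambda'$ sum to $\frac13$ on the first cycle and to $\frac23$ on the second. These $\lambda'$ form a coset of $(1-\sigma)D'$. The function $I(\lambda')=\sum i\lambda'_i\in\frac13\ZZ/\ZZ$ satisfies $I((1-\sigma)\nu)=-\sum\nu_i$, so its three values distinguish the $H^T$-conjugacy classes. The same function appears in \cite[Section 7.2]{CJMPW}, where only its invariance under $\sigma$ is checked. However, $I(\tau\lambda')=I(\lambda')+\frac13$, so $\tau$ permutes the three classes cyclically. Thus both sides carry the regular representation of $\langle\tau\rangle$, one in a basis of eigenvectors and the other in a permuted basis. The traces agree, although no bijection between these two bases is equivariant, even up to scalars.

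\end{document}
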